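\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\bs}{\mathbf{s}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\desc}{\mathrm{desc}}

\begin{document}
\title{A Short Existence Proof for Separable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blackburn proved in 2015 that, for fixed $n\geq 2$ and $t\geq 3$ and all large
$q$, some $q$-ary $\overline{t}$-separable code of length $n$ has at least
$\kappa q^{n/(t-1)}$ codewords, where $\kappa>0$ is independent of $q$.
Shangguan and Tamo later gave a simpler proof using sparse hypergraphs. Both
proofs split into cases according to how two sets of codewords with the same
descendants overlap.

This paper gives a short self-contained proof with no such cases. One kind of
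bad event is removed from a random code, and separability then follows from one
inequality, obtained by listing the symmetric difference of the two sets
forwards and backwards. The proof gives $\kappa=2^{-n-2}(2t)^{-n/(t-1)}$ for
every $q$. With one line changed, it also yields the exponent $2n/3$ of Gao and
Ge for $t=2$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Fix an alphabet $F$ with $q\geq 2$ symbols and a length $n\geq 2$. Given a set
$X$ of words in $F^n$, write $X(k)$ for the set of symbols that appear as the
$k$th component of a word in $X$. The \emph{descendants} of $X$ are the words in
\[
\desc(X)=X(1)\times X(2)\times\cdots\times X(n).
\]
Thus $\desc(X)=\desc(X')$ exactly when $X(k)=X'(k)$ for every $k$. For instance,
the sets $\{000,111,012\}$ and $\{000,111,102\}$ have the same twelve
descendants.

In multimedia fingerprinting, a coalition that averages its marked copies of a
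file reveals the descendant set of its codewords. Cheng and
Miao~\cite{ChengMiao11} defined separable codes so that this information
identifies any coalition of at most $t$ users.

\begin{definition}
A code $\cC\subseteq F^n$ is \emph{$\overline{t}$-separable} if no two distinct
subsets of $\cC$, each of size at most $t$, have the same descendants.
\end{definition}

Such a code has at most $(t-1)q^{\lceil n/(t-1)\rceil}$ codewords; see Cheng, Ji
and Miao~\cite{ChengJiMiao12}. Blackburn~\cite[Theorem~5]{Blackburn15} showed
that when $t\geq 3$ and $q$ is large there are codes with at least
$\kappa q^{n/(t-1)}$ codewords, where $\kappa>0$ depends only on $n$ and $t$.
So the upper bound has the right order of magnitude when $t-1$ divides $n$. For
$t=2$, Gao and Ge~\cite{GaoGe14} had already found codes with on the order of
$q^{2n/3}$ codewords. Blackburn's proof expurgates a random code. It sorts the
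pairs $X,X'$ with equal descendants by the sizes of $X\cap X'$, $X\setminus X'$
and $X'\setminus X$. One triple of sizes needs special treatment, and three
families of bad events result.

The simplest earlier proof that we know of is due to Shangguan and
Tamo~\cite{ShangguanTamo20}, who work with union-free hypergraphs. (A code can
be viewed as an $n$-partite $n$-uniform hypergraph, and separable then means
union-free.) They take a hypergraph in which any $t$ edges span more than
$(t-1)n$ vertices and any $2t$ edges span more than $tn$ vertices, and pass to
an $n$-partite subhypergraph. They then exclude three possibilities by three
different arguments: that $X$ or $X'$ has fewer than $t$ members, that $X$ and
$X'$ are disjoint, and that they meet. The last case requires exchanging an edge
and finding a part in which $t$ edges have distinct vertices. Using a stronger
existence result, they also gain a logarithmic factor when $\gcd(n,t-1)=1$; we
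do not recover this factor. More recently, Liu, Shangguan and
Zhang~\cite{LiuShangguanZhang26} used conflict-free hypergraph matchings to find
the asymptotic size of the largest union-free hypergraphs for most parameters.

We prove Blackburn's theorem (Theorem~\ref{thm:general} below) without
distinguishing the ways in which $X$ and $X'$ can overlap, and without appeal to
any other result. The proof counts one quantity.

\begin{definition}
In a list of words from $F^n$, the $k$th entry of a word is a \emph{repeat} if
it equals the $k$th entry of an earlier word in the list. We write $\rho(S)$ for
the number of repeats in a list $S$.
\end{definition}

A list $S$ of $m$ words has $m-|S(k)|$ repeats in component $k$. So $\rho(S)$
does not depend on the order of the list, and is defined for sets of words too.
The key observation is that, with $\triangle$ denoting symmetric difference,
\begin{equation}
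\label{eqn:key}
\rho(X\mathbin{\triangle}X')+\rho(X\cup X')\geq n\,|X\mathbin{\triangle}X'|
\quad\text{whenever }\desc(X)=\desc(X').
\end{equation}
In the example above this reads $1+5\geq 3\cdot 2$.

The idea of deducing separability from local sparsity belongs to Shangguan and
Tamo. Our random construction is the deletion argument of Brown, Erd\H{o}s and
S\'os~\cite{BrownErdosSos73}, applied to several sizes of configuration at once
as in~\cite{FurediRuszinko13,LiuShangguanZhang26,ShangguanTamo20}. When
$|X\setminus X'|=|X'\setminus X|=1$, the count in~\eqref{eqn:key} is essentially
the one behind Blackburn's special case and behind the result on cancellative
hypergraphs in~\cite[Claim~3.1]{ShangguanTamo20}. What appears to be new is the
general inequality, its proof, and the fact that it disposes of all pairs $X,X'$
at once.

Section~\ref{sec:general} contains the whole proof for $t\geq 3$, including the
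proof of~\eqref{eqn:key}. Section~\ref{sec:two} shows that the same argument
gives Gao and Ge's exponent when $t=2$.

\section{A lower bound for $\overline{t}$-separable codes when $t\geq 3$}
\label{sec:general}

\begin{theorem}
\label{thm:general}
For all integers $q\geq 2$, $n\geq 2$ and $t\geq 3$, there is a $q$-ary
$\overline{t}$-separable code of length $n$ with at least $\kappa q^{n/(t-1)}$
codewords, where $\kappa=2^{-n-2}(2t)^{-n/(t-1)}$.
\end{theorem}

The plan is to remove from a random code all small sets with many repeats.
By~\eqref{eqn:key}, a pair $X,X'$ with equal descendants would leave such a set
behind, namely $X\mathbin{\triangle}X'$ or $X\cup X'$.

\begin{proof}
Put $\alpha=n/(t-1)$ and $x=2^{-n}(q/2t)^{\alpha}$. We need at least $x/4$
codewords. One word suffices if $q<2t$, so assume $q\geq 2t$. Call a list of $m$
words \emph{dense} if $2\leq m\leq 2t$ and it has at least $(m-1)\alpha$
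repeats.

\medskip
\noindent\emph{The code.}
Draw a list of $N=\lceil x\rceil$ independent uniformly random words from $F^n$,
and consider a sublist of $m$ of them, where $2\leq m\leq 2t$. Each of the
$(m-1)n$ entries outside its first word is a repeat of the sublist with
probability at most $2t/q$, whatever the preceding entries are. A union bound
over the sets of $\lceil(m-1)\alpha\rceil$ such entries shows that the sublist
is dense with probability at most
\[
2^{(m-1)n}(2t/q)^{(m-1)\alpha}=x^{-(m-1)}.
\]
As $N-1<x$, the expected number of dense sublists is at most
\[
\sum_{m=2}^{2t}\binom{N}{m}x^{-(m-1)}\leq N\sum_{m=2}^{2t}\frac{1}{m!}
<\frac{3N}{4}.
\]
Take an outcome with fewer than $3N/4$ dense sublists, and delete one word from
each. The surviving words are distinct, since two equal words have $n\geq\alpha$
repeats. They form a code $\cC$ with $|\cC|>N/4\geq x/4$ and with no dense
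subset.

\medskip
\noindent\emph{Separability.}
Suppose that distinct sets $X,X'\subseteq\cC$ of size at most $t$ have the same
descendants. Write $X\mathbin{\triangle}X'=\{\bs_1,\ldots,\bs_m\}$ and
$X\cap X'=\{\by_1,\ldots,\by_r\}$, so that $m\geq 1$ and $r\leq t-1$. List
$X\mathbin{\triangle}X'$ and $X\cup X'$ respectively as
\[
\bs_1,\ldots,\bs_m
\qquad\text{and}\qquad
\by_1,\ldots,\by_r,\bs_m,\ldots,\bs_1.
\]
The word $\bs_i$ lies in only one of $X$ and $X'$, and $X(k)=X'(k)$, so its
$k$th entry is shared by a different word of $X\cup X'$. That word comes before
$\bs_i$ in one of the two lists. Hence each of the $mn$ entries of
$\bs_1,\ldots,\bs_m$ is a repeat in at least one list, which
proves~\eqref{eqn:key}.

Neither list is dense. So the first has at most $(m-1)\alpha$ repeats (none if
$m=1$), and the second, which has between $2$ and $2t$ words, has fewer than
$(m+r-1)\alpha$. Therefore
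\begin{equation}
\label{eqn:final}
mn<(2m+r-2)\alpha.
\end{equation}
But $2m+r-2\leq 2m+(t-3)\leq(t-1)m$, so the right-hand side is at most $mn$.
This contradiction shows that $\cC$ is $\overline{t}$-separable.
\end{proof}

\section{A lower bound for $\overline{2}$-separable codes}
\label{sec:two}

The assumption $t\geq 3$ was needed only in the last line of the proof above.
Replacing that line gives the following theorem of Gao and Ge~\cite{GaoGe14},
though with a smaller constant than theirs.

\begin{theorem}
\label{thm:two}
For all integers $q\geq 2$ and $n\geq 2$, there is a $q$-ary
$\overline{2}$-separable code of length $n$ with at least
$2^{-n-2}(q/4)^{2n/3}$ codewords.
\end{theorem}
\begin{proof}
Up to and including~\eqref{eqn:final}, the proof of Theorem~\ref{thm:general} is
valid for any $t\geq 2$ and any $\alpha$ with $0<\alpha\leq n$. Take $t=2$ and
$\alpha=2n/3$. Since $m+2r=|X|+|X'|\leq 4$, we have $2m+r-2\leq 3m/2$, which
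contradicts~\eqref{eqn:final}.
\end{proof}

\end{document}
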